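\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\BH}{\boldsymbol{B}(\mathcal{H})}
\newcommand{\natu}{\mathbb{N}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\ran}{\mathcal{R}}

\begin{document}

\title[Moduli of powers and the maximum principle]
{Moduli of powers of operators and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 47B20; Secondary 47A63, 30C80}
\keywords{quasinormal operator, operator equation, operator inequality,
maximum modulus principle}

\begin{abstract}
We give a short proof of Pietrzycki's theorem that a bounded Hilbert space
operator $A$ is quasinormal as soon as $A^{*s}A^s=(A^*A)^s$ for all
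$s\in\{p,m,m+p,n,n+p\}$, where $p,m,n$ are positive integers and $m<n$.
The proof needs only the spectral theorem and the maximum modulus principle
in a strip. Operator convex and operator monotone functions play no part in
it. The same method removes them from the proof of his recent theorem on two
exponents.
\end{abstract}

\maketitle

\section{Introduction}

Following A. Brown \cite{brown}, a bounded operator $A$ on a complex Hilbert
space is called \emph{quasinormal} when it commutes with $A^*A$, or
equivalently with its modulus $|A|=(A^*A)^{1/2}$. M. R. Embry \cite{embry}
observed that this happens exactly when the system
\begin{equation}\label{sys}
A^{*s}A^s=(A^*A)^s\qquad\text{for all}\quad s\in S
\end{equation}
holds with $S=\natu$. One may then ask which smaller sets $S$ are enough.

A single exponent never is, as Z. J. Jab{\l}o\'nski, I. B. Jung and
J. Stochel showed in \cite[Example 5.5]{jjs}. M. Uchiyama
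\cite[Theorem 2.1]{uch} proved, for separable spaces, that
$S=\{k,k+1,l,l+1\}$ with $k<l$ is enough. For this he settled the case of
equality in Hansen's inequality, using the integral representation of
operator monotone functions. The main theorem of P. Pietrzycki's paper
\cite{p18} extends this to all Hilbert spaces and to all sets
\begin{equation}\label{five}
S=\{p,m,m+p,n,n+p\},\qquad p,m,n\in\natu,\quad m<n.
\end{equation}

The difficulty of the proof in \cite{p18} lies in the following criterion
\cite[Lemma 3.6]{p18}, in which $B$ is positive and injective and $0<a<b$:
\begin{equation}\label{crit}
\left.\begin{array}{l}
T^*T\le B,\\
T^*B^sT=B^{s+1}\ \text{ for } s=a,b
\end{array}\right\}
\quad\Longrightarrow\quad TB=BT\ \text{ and }\ T^*T=B.
\end{equation}
It is obtained there from Douglas' factorization lemma, two unitary
dilations, Petz's theorem \cite{petz} on equality in the Davis--Choi--Jensen
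inequality, and Uchiyama's theorem. Separate arguments deal with the kernel of
$A$ and with nonseparable spaces. Pietrzycki and Stochel
\cite[Theorems 1.4 and 1.6]{ps23} later proved \eqref{crit} without
injectivity, deriving it from their two-moment characterization of spectral
measures \cite[Theorem 4.2]{ps21}. Recently Pietrzycki \cite{p26} showed that
any two distinct exponents greater than $1$ are enough. His proof is a
reduction to \eqref{crit}, which is quoted from the earlier papers.

In this paper we prove the theorem for the sets \eqref{five} directly (cf.\
Theorem \ref{main}). The idea is easiest to see when $A$ is injective. Fix a
vector $x$ and consider
\begin{equation*}
F(z)=|A|^zA^p|A|^{n-z}x,\qquad 0\le\re z\le n.
\end{equation*}
The five equations make $\|F(z)\|$ take one and the same value on the three
lines $\re z=0$, $\re z=m$ and $\re z=n$. The middle line lies inside the
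strip, so the maximum principle forces $F$ to be constant. Now $F(0)=F(n)$
says that $A^p$ commutes with $|A|^n$. Repeating the argument with $A$ in
place of $A^p$ gives quasinormality. The complete proof, in which kernels need
no separate case, consists of Lemma \ref{key} and the few lines that follow
it. Section \ref{ineq} is not needed for it. There we show that the same lemma
also yields a self-contained proof of the theorem on two exponents (cf.\
Theorem \ref{two}).

The plan of treating $A^p$ first and then passing through the exponents
$p$, $p+1$, $2p$, $2p+1$ is taken from \cite{p18}. Functions like $F$ are a
classical tool for inequalities of Heinz type; see \cite{heinz,kato} for the
inequalities and \cite{glst} for the method. The maximum principle has been
used to decide cases of equality in trace inequalities
\cite[Section 2.2]{belv} and in noncommutative $L_p$-spaces
\cite[Section 2.3]{jen}, and its strong form for vector-valued functions is
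studied in \cite{tw}. What is new, to our knowledge, is the observation that
\eqref{sys} and \eqref{crit} can be handled in this way.

\section{Preliminaries}

Throughout, $\natu=\{1,2,\dots\}$, $\hh$ is a complex Hilbert space of any
dimension, and $\BH$ is the algebra of bounded operators on $\hh$. The kernel
and the range of $T\in\BH$ are written $\nul(T)$ and $\ran(T)$, and $T^0=I$.
For $b>0$ we put $\Sigma_b=\{z\in\mathbb{C}\colon 0\le\re z\le b\}$.

From function theory we take only the maximum principle in a strip. It is the
usual maximum principle, applied first to $f(z)/(1+\varepsilon z)$ on large
rectangles and then to $f$.

\begin{theorem}[cf.\ {\cite[Theorems 10.24 and 12.8]{rud}}]\label{max}
Let $f\colon\Sigma_b\to\mathbb{C}$ be bounded, continuous, and holomorphic in
the interior. If $|f|\le M$ on the boundary of $\Sigma_b$, then $|f|\le M$ on
$\Sigma_b$. If in addition $|f|=M$ at an interior point, then $f$ is constant.
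\end{theorem}

From operator theory we take complex powers. Let $P\in\BH$ be positive, with
spectral measure $E$, and set
\begin{equation*}
P_z=\int_{(0,\|P\|]}t^z\,E(dt),\qquad \re z\ge0.
\end{equation*}
Then $P_zP_w=P_{z+w}$ and $P_s=P^s$ for $s>0$, while $P_0$ is the orthogonal
projection onto $\nul(P)^\perp$. Since $|t^z|=t^{\re z}$,
\begin{equation}\label{mod}
\|P_zx\|\le\|P^{\re z}x\|,\qquad x\in\hh,
\end{equation}
with equality if $\re z>0$. By dominated convergence, $z\mapsto P_zx$ is
continuous for $\re z\ge0$ and holomorphic for $\re z>0$. The norms $\|P_z\|$
are bounded on $\Sigma_b$. Hence, for $T\in\BH$ and $x\in\hh$, the function
$z\mapsto P_zTP_{b-z}x$ is bounded and continuous on $\Sigma_b$ and, by the
product rule, holomorphic in the interior.

\section{A characterization of quasinormality}

The proof rests on one lemma. In this section it is applied only when its
hypotheses are equalities. Allowing inequalities does not lengthen the argument
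and will be useful in Section \ref{ineq}.

\begin{lemma}\label{key}
Let $P,T\in\BH$ with $P$ positive, and let $0<a<b$ and $c>0$. Suppose that
for all $x\in\hh$,
\begin{align}
\|P^sTx\|&\le\|P^{s+c}x\|\qquad\text{for } s=0,b,\label{out}\\
\|P^aTx\|&\ge\|P^{a+c}x\|.\label{in}
\end{align}
Then $TP=PT$.
\end{lemma}

\begin{proof}
Fix $x\in\hh$ and put
\begin{equation*}
y=P^aTP^{b-a}x,\qquad
f(z)=\langle P_zTP_{b-z}x,\,y\rangle\quad\text{for } z\in\Sigma_b.
\end{equation*}
If $s=\re z$ equals $0$ or $b$, then
\begin{equation}\label{chain}
\|P_zTP_{b-z}x\|
\overset{\eqref{mod}}{\le}\|P^sTP_{b-z}x\|
\overset{\eqref{out}}{\le}\|P^{s+c}P_{b-z}x\|
=\|P^{b+c}x\|
\overset{\eqref{in}}{\le}\|y\|.
\end{equation}
Thus $|f|\le\|y\|^2$ on the boundary of $\Sigma_b$, whereas $f(a)=\|y\|^2$.
By Theorem \ref{max}, $f$ is constant.

We have $P_0y=y$ because $y\in\ran(P^a)$, and $TP_0=T$ because $T$ vanishes on
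$\nul(P)$ by \eqref{out} with $s=0$. So $f(0)=f(b)=\|y\|^2$ means that
\begin{equation*}
\langle v,y\rangle=\|y\|^2\qquad\text{for}\quad v=TP^bx
\quad\text{and for}\quad v=P^bTx.
\end{equation*}
In both cases $\|v\|\le\|P^{b+c}x\|\le\|y\|$ by \eqref{out} and \eqref{in},
and so $\|v-y\|^2=\|v\|^2-\|y\|^2\le0$. Hence $TP^bx=y=P^bTx$. As $x$ was
arbitrary, $T$ commutes with $P^b$, and therefore with $P$, which is a norm
limit of polynomials in $P^b$.
\end{proof}

Two applications of the lemma give the main theorem of \cite{p18}.

\begin{theorem}[cf.\ {\cite[Theorem 3.8]{p18}}]\label{main}
For $A\in\BH$ and $p,m,n\in\natu$ with $m<n$, the following are equivalent:
\begin{itemize}
\item[(i)] $A^{*s}A^s=(A^*A)^s$ for all $s\in\{p,m,m+p,n,n+p\}$,
\item[(ii)] $A$ is quasinormal.
\end{itemize}
\end{theorem}

\begin{proof}
Put $P=|A|$. The equation $A^{*s}A^s=(A^*A)^s$ is equivalent to
\begin{equation}\label{norm}
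\|A^sx\|=\|P^sx\|\qquad\text{for all } x\in\hh,
\end{equation}
and it holds automatically for $s=0,1$.

(i)$\Rightarrow$(ii) For $s=0,m,n$ we know \eqref{norm} at both $s$ and $s+p$,
so
\begin{equation*}
\|P^sA^px\|=\|A^{s+p}x\|=\|P^{s+p}x\|,\qquad s=0,m,n.
\end{equation*}
Lemma \ref{key} with $T=A^p$ and $(a,b,c)=(m,n,p)$ gives $A^pP=PA^p$. It
follows that \eqref{norm} holds at $2p$, since
$\|A^{2p}x\|=\|P^pA^px\|=\|A^pP^px\|=\|P^{2p}x\|$. Consequently
\begin{equation*}
\|P^sAx\|=\|A^{s+1}x\|=\|PA^sx\|=\|A^sPx\|=\|P^{s+1}x\|,\qquad s=0,p,2p.
\end{equation*}
Lemma \ref{key} with $T=A$ and $(a,b,c)=(p,2p,1)$ gives $AP=PA$.

(ii)$\Rightarrow$(i) If $AP=PA$, then $\|A^{s+1}x\|=\|PA^sx\|=\|A^sPx\|$, and
\eqref{norm} follows for every $s\in\natu$ by induction.
\end{proof}

\begin{rem}
The two results on which the proof in \cite{p18} depends are now consequences.
Uchiyama's theorem, without separability, is the case $p=1$ of Theorem
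\ref{main}. The criterion \eqref{crit}, without injectivity, follows from
Lemma \ref{key} with $P=B^{1/2}$ and $c=1$. Indeed, the lemma gives $TP=PT$,
whence $\|TP^ax\|=\|P^aTx\|=\|P^{a+1}x\|$. So $\|Tv\|=\|Pv\|$ for $v$ in
$\ran(P^a)$, which is dense in $\nul(P)^\perp$. Since $T$ and $P$ vanish on
$\nul(P)$, we get $T^*T=B$.
\end{rem}

\section{Operator inequalities}\label{ineq}

We turn to the theorem of \cite{p26} on two exponents. Besides Lemma
\ref{key}, it requires an estimate of Heinz type. In \cite{p26} this estimate
is derived from operator geometric means or from Hansen's inequality, but the
computation \eqref{chain} gives it as well.

\begin{lemma}[cf.\ {\cite[Lemma 3.1]{p26}}]\label{interp}
Let $P,T\in\BH$ with $P$ positive, let $b,\alpha,\beta>0$, and put
$\ell(z)=\alpha+(\beta-\alpha)z/b$. If the inequality
\begin{equation}\label{hk}
\|P^sTx\|\le\|P^{\ell(s)}x\|,\qquad x\in\hh,
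\end{equation}
holds for $s=0$ and $s=b$, then it holds for all $s\in[0,b]$.
\end{lemma}

\begin{proof}
Put $\gamma=\alpha+\beta$, so that $\re(\gamma-\ell(z))$ lies between $\alpha$
and $\beta$ on $\Sigma_b$. For $x\in\hh$, the function
$F(z)=P_zTP_{\gamma-\ell(z)}x$ is bounded and continuous on $\Sigma_b$ and
holomorphic in the interior. As in \eqref{chain},
$\|F(z)\|\le\|P^\gamma x\|$ on the boundary. Let $0<s<b$. Theorem \ref{max},
applied to $\langle F(z),y\rangle$ for all unit vectors $y$, gives
$\|F(s)\|\le\|P^\gamma x\|$. This is \eqref{hk} for the vector
$P^{\gamma-\ell(s)}x$. Such vectors are dense in $\nul(P)^\perp$, and both $T$
and $P^{\ell(s)}$ vanish on $\nul(P)$.
\end{proof}

The extremal argument with the numbers $e_k$ in the next proof is Pietrzycki's
\cite{p26}, and we repeat it for completeness. The difference is the last step,
where Lemma \ref{key} replaces both \cite[Proposition 3.2]{p26} and the
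criterion \eqref{crit}.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{p26}}]\label{two}
Let $A\in\BH$ and let $2\le m<n$ be integers. If $A^{*m}A^m\ge(A^*A)^m$ and
$A^{*n}A^n\le(A^*A)^n$, then $A$ is quasinormal.
\end{theorem}

\begin{proof}
Put $P=|A|$ and $d=n-m$. After scaling we have $\|A\|\le1$, so $\|P^ex\|$ is a
continuous nonincreasing function of $e>0$. For $1\le k\le n$, let $e_k$ be
the largest $e\in[1,k]$ such that $\|A^kx\|\le\|P^ex\|$ for all $x$; the value
$e=1$ always qualifies. Then $e_1=1$ and $e_n=n$.

For $1\le k\le d$ we have $\|P^mA^kx\|\le\|A^{k+m}x\|\le\|P^{e_{k+m}}x\|$, so
Lemma \ref{interp} gives
\begin{equation}\label{est}
\|P^sA^kx\|\le\|P^{e_k+(e_{k+m}-e_k)s/m}x\|,\qquad 0\le s\le m.
\end{equation}
For $s=1$ the left side is $\|A^{k+1}x\|$ and the exponent on the right lies
in $[1,k+1]$. Hence
\begin{equation}\label{r1}
e_{k+1}\ge\tfrac{m-1}{m}\,e_k+\tfrac1m\,e_{k+m},\qquad 1\le k\le d.
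\end{equation}
Next take $k=d$ and $s=e_j$ in \eqref{est}, where $1\le j\le m$. Since
$e_n-e_d\ge m$, we obtain
$\|A^{d+j}x\|\le\|P^{e_j}A^dx\|\le\|P^{e_d+e_j}x\|$. Hence
\begin{equation}\label{r2}
e_{d+j}\ge e_d+e_j,\qquad 1\le j\le m.
\end{equation}

Let $\theta=\min_{1\le k\le n}e_k/k$, and suppose that $\theta<1$. Then the
strict inequality $e_k>\theta k$ holds for $k=1$. By induction it extends to
all $k\le d$ through \eqref{r1}, and then to all $k\le n$ through \eqref{r2}.
This contradicts the choice of $\theta$. Thus $e_k=k$ for all $k\le n$. Using
this for $k=m-1$ and $k=m+1$, together with the hypothesis at $m$, we get
\begin{equation*}
\|P^{m-1}Ax\|\ge\|A^mx\|\ge\|P^mx\|,\qquad
\|P^mAx\|\le\|A^{m+1}x\|\le\|P^{m+1}x\|.
\end{equation*}
Since also $\|Ax\|=\|Px\|$, Lemma \ref{key} with $T=A$ and
$(a,b,c)=(m-1,m,1)$ gives $AP=PA$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{belv} T. Bottazzi, R. Elencwajg, G. Larotonda, A. Varela,
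\emph{Inequalities related to Bourin and Heinz means with a complex
parameter}, arXiv:1403.7472.

\bibitem{brown} A. Brown, \emph{On a class of operators}, Proc. Amer. Math.
Soc. \textbf{4} (1953), 723--728.

\bibitem{embry} M. R. Embry, \emph{A generalization of the Halmos--Bram
criterion for subnormality}, Acta Sci. Math. (Szeged) \textbf{35} (1973),
61--64.

\bibitem{glst} F. Gesztesy, Y. Latushkin, F. Sukochev, Y. Tomilov,
\emph{Some operator bounds employing complex interpolation revisited},
arXiv:1405.1517.

\bibitem{heinz} E. Heinz, \emph{Beitr\"age zur St\"orungstheorie der
Spektralzerlegung}, Math. Ann. \textbf{123} (1951), 415--438.

\bibitem{jjs} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, \emph{Unbounded
quasinormal operators revisited}, Integral Equations Operator Theory
\textbf{79} (2014), 135--149.

\bibitem{jen} A. Jen\v{c}ov\'a, \emph{R\'enyi relative entropies and
noncommutative $L_p$-spaces}, arXiv:1609.08462.

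\bibitem{kato} T. Kato, \emph{A generalization of the Heinz inequality}, Proc.
Japan Acad. \textbf{37} (1961), 305--308.

\bibitem{petz} D. Petz, \emph{On the equality in Jensen's inequality for
operator convex functions}, Integral Equations Operator Theory \textbf{9}
(1986), 744--747.

\bibitem{p18} P. Pietrzycki, \emph{Reduced commutativity of moduli of
operators}, Linear Algebra Appl. \textbf{557} (2018), 375--402;
arXiv:1802.01007. We follow the numbering of the arXiv text of February 2018.
Its Lemma 3.6 and Theorem 3.8 are cited in \cite{p26} as Lemma 3.7 and
Theorem 3.11.

\bibitem{p26} P. Pietrzycki, \emph{Reduced Embry characterizations of
quasinormal operators}, arXiv:2610.17303.

\bibitem{ps21} P. Pietrzycki, J. Stochel, \emph{Subnormal $n$th roots of
quasinormal operators are quasinormal}, J. Funct. Anal. \textbf{280} (2021),
109001; arXiv:2008.04758.

\bibitem{ps23} P. Pietrzycki, J. Stochel, \emph{On $n$th roots of bounded and
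unbounded quasinormal operators}, Ann. Mat. Pura Appl. \textbf{202} (2023),
1313--1333; arXiv:2103.09961.

\bibitem{rud} W. Rudin, \emph{Real and complex analysis}, 3rd ed.,
McGraw-Hill, New York, 1987.

\bibitem{tw} E. Thorp, R. Whitley, \emph{The strong maximum modulus theorem
for analytic functions into a Banach space}, Proc. Amer. Math. Soc.
\textbf{18} (1967), 640--646.

\bibitem{uch} M. Uchiyama, \emph{Operators which have commutative polar
decompositions}, Oper. Theory Adv. Appl. \textbf{62} (1993), 197--208.

\end{thebibliography}

\end{document}
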